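\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\w}{\wedge}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\xo}{\mathrm{x}_0}

\begin{document}

\title[On Gronwall conjecture at a zero of the web curvature]
{On Gronwall conjecture at a zero of the web curvature: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gronwall conjecture predicts that the curvature of a planar 3-web with two
projectively distinct linearizations is identically zero.
J.~S.~Wang obtained this conclusion, with computer algebra, when the third order
jet of the curvature vanishes at one point.
We give a short proof by hand.
Two linearizations impose two linear homogeneous differential equations on the
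curvature, and no leading Taylor term of degree four or more satisfies both.
\end{abstract}

\maketitle
\tableofcontents

%-------------------------------------------------
\section{Introduction}\label{sec1}

A planar 3-web $\W$ consists of three pairwise transversal foliations of a
surface $M$. An immersion $M\to\PP^2$ that carries every leaf into a line is a
\emph{linearization} of $\W$. Two linearizations are \emph{equivalent} if a
projective transformation takes one to the other, and \emph{distinct} if not.
The lines parametrized by a reduced cubic curve in $(\PP^2)^*$ form a 3-web near
a general point of $\PP^2$, and such a web is called \emph{algebraic}.

\medskip\noindent
\textbf{Gronwall conjecture} \cite{Gro}\textbf{.}\;
Only the 3-webs that are locally equivalent to algebraic ones can have two
distinct linearizations.

\medskip
Our aim is an elementary proof of the following partial result of Wang \cite{Wa}.

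\medskip\noindent
\textbf{Main theorem.}\;
Suppose that a 3-web $\W$ on a connected surface $M$ has two distinct
linearizations, and that its web curvature vanishes to order three (that is, has
zero third order jet) at some point $\xo\in M$.
Then the curvature is zero on all of $M$, and $\W$ is locally equivalent to an
algebraic web.

\medskip
We also recover Wang's refinements for webs containing one or two pencils,
Theorem \ref{main}.

Bol \cite{Bol} showed that a web with nonzero curvature has only finitely many
distinct linearizations. The bound 15 is given by Grifone, Muzsnay and Saab
\cite{GMS}, and by Goldberg and Lychagin \cite{GL}.
Agafonov proved the conjecture for webs with an infinitesimal symmetry
\cite{Ag1}, and for webs with two pencils \cite{Ag2}.
A general solution is asserted in \cite{Sh}. We have not examined that argument,
and the later paper \cite{Du} treats the conjecture as open.

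The proof in \cite{Wa} prolongs the structure equations of a pair of flat path
geometries until they close at order eight. It then verifies, with
\texttt{Maple}, that the ideal generated by the third order jet of the curvature
is differentially closed. The frames are normalized at points where a cubic
differential, the difference of the two path geometries, is nonzero.

Here is the outline of our proof. A linearization is described by one function
$s$, subject to two second order equations. Their compatibility condition is
\emph{linear and homogeneous in the curvature} $K$, and has the form
\[
K_{111}+K_{222}+9s\,K_{12}+(\text{terms in } K,\,K_1,\,K_2)=0 .
\]
The third order part does not involve $s$. Subtracting the conditions for two
linearizations therefore leaves a second order equation for $K$. The symbols
$\xi^3+\eta^3$ and $\xi\eta$ of these two equations generate all polynomials of
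degree four, and this explains the number three in Main theorem. Comparison of
leading Taylor terms makes the argument work at every point, including the zeros
of the cubic differential.

The equations for a single linearization are known. Up to a change of frame and
constant factors, $s$ is the \emph{base} of \cite{GMS}, and \eqref{seq} and
\eqref{third} below are the system $P_2$ and the first obstruction $\varphi$ of
that paper; see also \cite{GL}. There one assumes $K\neq0$ and solves the
obstruction for a second derivative of $s$. Complex frames for a real web go back
to Bol. The idea of comparing two linearizations to get a closed linear system
for $K$ is Wang's. What we add is the observation that this system comes from the
first obstruction by one subtraction, and the treatment of the zeros of the cubic
differential. All the formulas we need are derived below.

Section \ref{sec2} gives the equations for $s$, and Section \ref{sec3} the two
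equations for $K$. Section \ref{sec4} proves the theorem.
As in \cite{Wa}, we work in the holomorphic category.
The real $C^\infty$ case is completed in the Appendix.

\subsection{Covariant derivatives}\label{sec11}
Let $\zeta=e^{2\pi i/3}$. Locally, span the foliations by vector fields
$X_0,X_1,X_2$ with zero sum. There is a unique frame $e_1,e_2$ with
\[
X_j=\zeta^{j}e_1+\zeta^{-j}e_2,\qquad j=0,1,2 .
\]
The directions of the web are thus $e_1+\tau e_2$ with $\tau^3=1$.
Let $\theta^1,\theta^2$ be the dual coframe, and define $\rho$ and $K$ by
\[
d\theta^a+\rho\w\theta^a=0\quad(a=1,2),\qquad d\rho=3K\,\theta^1\w\theta^2 .
\]
The three forms $\zeta^{-j}\theta^1-\zeta^{j}\theta^2$ define the foliations and
have zero sum. Hence $\rho$ is the usual connection form of $\W$, the 2-form
$d\rho$ is independent of the choices, and $K$ is the web curvature up to a
nonzero constant factor.

We use the standard calculus of weighted functions (see for example \cite{GL}).
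If $f$ is assigned weight $w$, define $f_1,f_2$, of weight $w+1$, by
\[
df-wf\rho=f_1\theta^1+f_2\theta^2 ,
\]
and write $f_{ab}=(f_a)_b$. Weights add in products, the Leibniz rule holds, and
$K$ has weight $2$. The exterior derivative of the last equation gives
\begin{equation}\label{comm}
f_{12}-f_{21}=3wKf .
\end{equation}
This rule is preserved if we interchange the indices $1,2$ and replace $K$ by
$-K$. The words \emph{by symmetry} refer to this operation.

%-------------------------------------------------
\section{Structure equation of a linearization}\label{sec2}

Lift a linearization locally to a $\C^3$-valued function $Z$, and give $Z$ weight
$-\frac23$. The determinant $\det(Z,Z_1,Z_2)$ has weight $0$ and is nowhere zero.
Multiplying $Z$ by a function $\lambda$ multiplies it by $\lambda^3$, so we may
assume that it is constant.

\begin{proposition}\label{structure}
There is a function $s$ of weight $1$ such that
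\begin{equation}\label{Zeq}
\begin{aligned}
Z_{11}&=sZ_2-s_2Z, &\qquad Z_{12}&=(s^2-K)Z,\\
Z_{22}&=sZ_1-s_1Z, &\qquad Z_{21}&=(s^2+K)Z,
\end{aligned}
\end{equation}
and
\begin{equation}\label{seq}
s_{11}=-3ss_2-K_2,\qquad s_{22}=-3ss_1+K_1 .
\end{equation}
Two linearizations are equivalent near a point if and only if their functions $s$
agree near that point.
\end{proposition}

\begin{proof}
By \eqref{comm}, $Z_{12}\equiv Z_{21}$ modulo $Z$. Since the determinant is
constant, we can write, modulo $Z$,
\[
Z_{11}\equiv aZ_1+sZ_2,\qquad Z_{12}\equiv -bZ_1-aZ_2,\qquad
Z_{22}\equiv s'Z_1+bZ_2 .
\]
The leaves tangent to $e_1+\tau e_2$ are mapped into lines, so that
\[
\det(Z,\;Z_1+\tau Z_2,\;Z_{11}+2\tau Z_{12}+\tau^2Z_{22})=0 .
\]
This says $s-3a\tau+3b\tau^2-s'\tau^3=0$. It holds for all three cube roots of
unity $\tau$, whence $a=b=0$ and $s'=s$. Thus
\[
Z_{11}=sZ_2+pZ,\qquad Z_{22}=sZ_1+qZ,\qquad Z_{12}=rZ
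\]
for functions $p,q,r$ of weight $2$. Now apply \eqref{comm} to $Z_1$, which has
weight $\frac13$:
\[
KZ_1=Z_{112}-Z_{121}=(s^2-r)Z_1+(s_2+p)Z_2+(sq+p_2-r_1)Z .
\]
The coefficients of $Z_1,Z_2$ give $r=s^2-K$ and $p=-s_2$, and the rest of
\eqref{Zeq} follows by symmetry. The coefficient of $Z$ then gives the second
equation of \eqref{seq}, and the first follows by symmetry.

By \eqref{Zeq}, the matrix $\Phi=(Z,Z_1,Z_2)$ satisfies $d\Phi=\Phi\,\phi$, where
$\phi$ depends only on the coframe and on $s$. If two linearizations have the
same $s$, then $\tilde\Phi\Phi^{-1}$ is locally constant, and they are locally
equivalent. Conversely, multiplying $Z$ by a constant invertible matrix does not
change $s$.
\end{proof}

%-------------------------------------------------
\section{Web curvature}\label{sec3}

\subsection{One linearization}

\begin{proposition}\label{key}
The curvature and the function $s$ of any linearization satisfy
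\begin{equation}\label{third}
\begin{split}
K_{111}+K_{222}+3s(2K_{12}+K_{21})&+18(s_1K_2+s_2K_1)\\
&+3(3s_{12}+5s_{21}-9s^3)K=0 .
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
We compute $s_{1122}-s_{2211}$ in two ways. For $f$ of weight $w$, \eqref{comm}
gives
\[
f_{112}-f_{211}=(f_{112}-f_{121})+(f_{12}-f_{21})_1=(6w+3)Kf_1+3wK_1f .
\]
Taking $f=s$ and $f=s_2$, we get
\begin{align*}
s_{1122}-s_{2211}&=(s_{112}-s_{211})_2+(s_{2112}-s_{2211})\\
&=(9Ks_1+3K_1s)_2+15Ks_{21}+6K_1s_2\\
&=3sK_{12}+9(s_1K_2+s_2K_1)+(9s_{12}+15s_{21})K .
\end{align*}
On the other hand, \eqref{seq} gives
\begin{align*}
s_{1122}&=-K_{222}-9s_2s_{22}-3ss_{222}\\
&=-K_{222}-3sK_{12}-9s_2K_1+36ss_1s_2+9s^2s_{12}.
\end{align*}
Subtract the expression for $s_{2211}$ obtained from this by symmetry, and use
$s_{12}-s_{21}=3Ks$:
\[
s_{1122}-s_{2211}=-K_{111}-K_{222}-3s(K_{12}+K_{21})-9(s_1K_2+s_2K_1)+27s^3K .
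\]
Equating the two results gives \eqref{third}.
\end{proof}

\subsection{Two linearizations}
Let $s,\tilde s$ belong to two linearizations, and put
\[
u=s-\tilde s,\qquad h=s^2+s\tilde s+\tilde s^2 .
\]
Subtracting the two copies of \eqref{seq}, we obtain
\begin{equation}\label{ueq}
u_{11}=-3(su_2+\tilde s_2u),\qquad u_{22}=-3(su_1+\tilde s_1u).
\end{equation}
Subtracting the two copies of \eqref{third}, we obtain
\begin{equation}\label{second}
u(2K_{12}+K_{21})+6(u_1K_2+u_2K_1)+(3u_{12}+5u_{21}-9hu)K=0 .
\end{equation}

%-------------------------------------------------
\section{Gronwall conjecture}\label{sec4}

Main theorem is the case $m=0$ of the following statement. A \emph{pencil} is a
foliation by the lines through a fixed point.

\begin{theorem}\label{main}
Let $\W$ be a 3-web on a connected surface $M$ with two distinct linearizations.
Let $m\in\{0,1,2\}$, and assume that one of the linearizations maps at least $m$
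of the foliations to pencils. If the web curvature vanishes to order $3-m$ at a
point $\xo$, then it is identically zero, and $\W$ is locally equivalent to an
algebraic web.
\end{theorem}

It suffices to prove $K\equiv0$. For then $\rho=dg$ locally, and the forms
$e^g\theta^a$ are closed. In the coordinates that they define, $\W$ consists of
three families of parallel lines. This is the algebraic web of a cubic made of
three concurrent lines. (By the Graf--Sauer theorem \cite{BB}, which says that a
linear 3-web of zero curvature is algebraic, the images of $\W$ under the given
linearizations are then algebraic too.)

Suppose that $K\not\equiv0$. By the identity theorem, $K$ has a nonzero Taylor
series at $\xo$. So does $u$, for otherwise the linearizations would be
equivalent near $\xo$ by Proposition \ref{structure}, and hence on $M$.

Choose coordinates $(x,y)$ centered at $\xo$, with $dx=\theta^1$ and
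$dy=\theta^2$ at $\xo$. Let $P$ and $U$ be the lowest nonzero homogeneous terms
of $K$ and $u$, of degrees $n\geq4-m$ and $\nu$. On lowest terms, the two
covariant derivatives act as $\partial_x$ and $\partial_y$. The terms of degree
$\nu-2$ in \eqref{ueq} give $U_{xx}=U_{yy}=0$. Up to a constant factor, therefore,
\begin{equation}\label{Ulist}
U=1,\qquad U=\alpha x+\beta y,\qquad\text{or}\qquad U=xy .
\end{equation}
The terms of degree $n+\nu-2$ in \eqref{second} give
\begin{equation}\label{lead}
3UP_{xy}+6(U_xP_y+U_yP_x)+8U_{xy}P=0 .
\end{equation}
Put $c_i=\partial_x^{\,i}\partial_y^{\,n-i}P$ for $0\le i\le n$.
If $U=xy$, then \eqref{lead} reads $\bigl(3i(n-i)+6n+8\bigr)c_i=0$ for all $i$,
which contradicts $P\ne0$. In the other two cases it reads
\begin{alignat}{2}
c_i&=0\quad(0<i<n), &\qquad&\text{if } U=1, \label{A}\\
(i+2)\,\alpha c_i+(n+1-i)\,\beta c_{i+1}&=0\quad(0\le i<n),
&&\text{if } U=\alpha x+\beta y. \label{B}
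\end{alignat}
We show that these too force $P=0$.

\subsection{General case}\label{sec41}
Let $n\ge4$. The terms of degree $n-3$ in \eqref{third} give
$P_{xxx}+P_{yyy}=0$, that is,
\[
c_{i+3}=-c_i\qquad(0\le i\le n-3).
\]
Under \eqref{A}, the two remaining coefficients $c_0=-c_3$ and $c_n=-c_{n-3}$
vanish.

Under \eqref{B}, we may assume $\beta\neq0$, since the equations for $P$ are
symmetric in $x$ and $y$. Taking $i=0$ and $i=3$ in \eqref{B}, we have
\[
2\,\alpha c_0+(n+1)\,\beta c_1=0,\qquad 5\,\alpha c_0+(n-2)\,\beta c_1=0 .
\]
Hence $(3n+9)\beta c_1=0$, so $c_1=0$. Then \eqref{B} gives $c_2=\dots=c_n=0$, and
finally $c_0=-c_3=0$.

In both cases $P=0$, a contradiction. This proves Main theorem. \qed

\subsection{Case with one pencil}\label{sec42}
It remains to exclude $n=3$. Let $Z$ and $s$ belong to the linearization that has
the pencil, and number the foliations so that the pencil is tangent to
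$X_0=e_1+e_2$. Its center is represented by $F=Z_1+Z_2+\lambda Z$ for some function
$\lambda$ of weight $1$. The center is fixed, so $F_1$ and $F_2$ are multiples of
$F$. By \eqref{Zeq},
\[
F_1-F_2=(\lambda-s)(Z_1-Z_2)+(s_1-s_2+2K+\lambda_1-\lambda_2)Z .
\]
It follows that $\lambda=s$ and
\begin{equation}\label{pencil}
K=s_2-s_1 .
\end{equation}
Modulo $K,K_1,K_2$ we thus have $s_1\equiv s_2$, and $s_{11}\equiv s_{22}$ by
\eqref{seq}. Consequently
\begin{align*}
K_{12}=s_{212}-s_{112}&\equiv s_{221}-s_{112}\\
&=K_{11}+K_{22}-3(s_1^2+ss_{11})+3(s_2^2+ss_{22})\equiv K_{11}+K_{22}.
\end{align*}
So $P_{xx}-P_{xy}+P_{yy}=0$, which for $n=3$ means $c_0=c_1-c_2=-c_3$.

Under \eqref{A} this gives $P=0$. Under \eqref{B}, the vectors $(c_0,2c_1)$,
$(c_1,c_2)$ and $(2c_2,c_3)$ are all annihilated by $(\alpha,\beta)\ne0$. Hence
\[
(c_1-c_2)c_2=2c_1^2,\qquad c_1(c_2-c_1)=2c_2^2 .
\]
Subtraction gives $c_1=\pm c_2$, and either sign leads to $c_1=c_2=0$. Again
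$P=0$. \qed

\subsection{Case with two pencils}\label{sec43}
It remains to exclude $n=2$. Let the pencils be tangent to $X_1$ and $X_2$.
Replacing $(e_1,e_2)$ by $(\zeta^je_1,\zeta^{-j}e_2)$ leaves $s$ and $K$
unchanged, so \eqref{pencil} gives $K=\zeta^{-j}s_2-\zeta^{j}s_1$ for $j=1,2$.
Thus $s_1=K=-s_2$, and \eqref{seq} becomes $K_1+K_2=3sK$. Hence $P_x+P_y=0$, that
is, $c_0=-c_1=c_2$.

Under \eqref{A} this gives $P=0$. Under \eqref{B} it gives
$(2\alpha-3\beta)c_0=(3\alpha-2\beta)c_0=0$, and again $P=0$. \qed

%-------------------------------------------------
\section{Concluding remark}\label{sec5}

Where $u\neq0$, equations \eqref{third} and \eqref{second} express all derivatives
of $K$ linearly in the six functions
\[
K,\quad K_1,\quad K_2,\quad K_{11},\quad K_{22},\quad K_{111}.
\]
This accounts for the six generators of the differentially closed ideal found in
\cite{Wa}. The pair $U=1$, $P=x^3-y^3$ satisfies both \eqref{lead} and
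$P_{xxx}+P_{yyy}=0$. To lower the order in Main theorem, one would therefore have
to go beyond the leading terms of these two equations.

%-------------------------------------------------
\appendix
\section{The real smooth category}

Let the web and the linearizations be real and $C^\infty$. Take the $X_j$ and the
lift $Z$ real. Then $e_2=\bar e_1$, the form $\rho$ is real, and
$\det(Z,Z_1,Z_2)$ can be normalized to an imaginary constant. Conjugation
interchanges the indices $1,2$, so $s$ and $u$ are real. All the computations
above remain valid, with Taylor series taken in a complex coordinate $x$ and its
conjugate $y=\bar x$. Only the two uses of the identity theorem in Section
\ref{sec4} have to be replaced, and the next lemma does this.
Call a function \emph{flat} at a point if its Taylor series there is zero.

\begin{lemma}
Suppose $M$ is connected and the two linearizations are distinct. Then $u$ is
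nowhere flat. If $K$ is flat at one point, then $K\equiv0$.
\end{lemma}

\begin{proof}
Write $\nabla^jf$ for the list of covariant derivatives of $f$ of order $j$. By
\eqref{comm}, permuting indices changes such a derivative only by a linear
combination of lower ones. We use uniqueness for linear ODE in the following
form. If $\nabla^{l+1}f$ is a linear combination of $f,\dots,\nabla^lf$ with
smooth coefficients on a connected open set, and the $l$-jet of $f$ vanishes at
one point of that set, then $f$ vanishes on the whole set.

Every third derivative of $u$ has a repeated index. By \eqref{ueq}, the principle
applies to $u$ with $l=2$, so $u$ vanishes near any point where it is flat.
Hence the open set on which the linearizations are locally equivalent is also
closed. It is not all of $M$, since the projective transformation relating them
would be locally constant, hence constant. So it is empty, and $u$ is nowhere
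flat.

The set where $K$ is flat is closed, and we show that it is open. Where $u\neq0$,
equation \eqref{second} and $K_{21}=K_{12}-6K^2$ give
\[
K_{12}=-\frac{2u_2}{u}K_1-\frac{2u_1}{u}K_2
+\Bigl(2K+3h-\frac{3u_{12}+5u_{21}}{3u}\Bigr)K .
\]
Differentiating this twice expresses the mixed fourth derivatives of $K$ by lower
ones. Differentiating \eqref{third} once reduces $K_{1111}$ and $K_{2222}$ to
mixed and lower derivatives. Therefore
\begin{equation}\label{closed}
\nabla^4K=\sum_{j=0}^3A_j\nabla^jK\qquad\text{where } u\neq0 .
\end{equation}
So $K$ vanishes near any point where it is flat and $u\ne0$.

Now let $K$ be flat at a zero of $u$, and let $U$ be the lowest term of $u$ there.
Consider a coordinate ray from that point, with parameter $t>0$, along which
$U\neq0$. On it $\nabla^ku/u=O(t^{-k})$ for every $k$, so the derivation of
\eqref{closed} shows that $A_j=O(t^{j-4})$. Hence
\[
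J(t)=(K,\;t\nabla K,\;t^2\nabla^2K,\;t^3\nabla^3K)
\]
satisfies $|J'|\le N|J|/t$ for small $t$ and some constant $N$. Thus $t^{-N}|J|$
is nonincreasing. By flatness it tends to $0$ as $t\to0$, so $J=0$ on an initial
segment of the ray.

By \eqref{Ulist}, $U$ is a nonzero real linear form or a nonzero multiple of
$xy=|x|^2$. So, in a suitable neighborhood of the point, $u^{-1}(0)$ is a smooth
arc or the point itself, and each component of its complement contains an initial
segment of such a ray. By \eqref{closed}, $K$ vanishes on these components, and by
continuity on the whole neighborhood.
\end{proof}

%-------------------------------------------------
\end{document}
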